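\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\centerline{\bf CONVERGENCE OF DONALDSON'S FLOW OF}
\centerline{\bf DIFFEOMORPHISMS ON K\"AHLER SURFACES}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Donaldson \cite{Do} attached a moment map to a pair of K\"ahler forms $\om$, $\chi_0$ on a compact connected complex manifold $M$ of dimension $n$. The Hamiltonian symplectomorphisms of $\chi_0$ act on the diffeomorphisms $f$ of $M$, and up to constants the moment map is
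$$\mu(f)=n\,\frac{f^*\om\wedge\chi_0^{n-1}}{\chi_0^n}.$$
Let $f_t$ be the downward gradient flow of $\frac12\int\mu(f)^2\chi_0^n$ for the metric $\|\dot f\|^2=\int|\dot f|^2_\om\chi_0^n$, starting at the identity. On a compact finite-dimensional manifold, flow lines of this kind have finite length and converge, whether or not they reach a zero of the moment map (Duistermaat, see \cite{Le}). We prove the same for $f_t$ when $n=2$, and show that the length can be infinite when $n=3$.

The forms $\chi_t=(f_t^{-1})^*\chi_0$ evolve by the $J$-flow, which was also found by Chen \cite{C1} and exists for all time \cite{C2}. After a linear change of time it reads
\begin{equation}\label{flow}
\chi_t=\chi_0+dd^c\phi_t,\qquad \dot\phi_t=-\Lambda_{\chi_t}\om,\qquad \phi_0=0,
\end{equation}
where $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$. The energy becomes $E(\chi)=\frac12\int(\Lambda_\chi\om)^2\chi^n$. Put $\al=[\chi_0]$, $\be=[\om]$ and $c=\al^{n-1}\cdot\be/\al^n$.

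Weinkove \cite{W1} proved that $\chi_t$ converges smoothly if $n=2$ and $2c\chi_0-\om>0$. After \cite{W2}, Song and Weinkove \cite{SW} found the exact condition for smooth convergence in all dimensions. Its numerical form, conjectured in \cite{LS}, was established in \cite{Ch,DaP,So}. Boundary cases are treated in \cite{FLSW,Mu,FM}, and unstable examples with symmetry in \cite{FL,LS,DMS}. Datar, Mete and Song \cite{DMS} constructed a canonical singular critical metric on every surface. Recently Liu \cite{Li} proved, with no hypothesis and in all dimensions, that $\chi_t$ converges to such a singular metric as a current, and smoothly outside a proper analytic set.

Liu's theorem gives no rate and does not decide whether $f_t$ converges. Moreover, in the unstable case a definite amount of volume runs into the singular set, and smooth convergence elsewhere says nothing about $f_t$ on that part of $M$.

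Let $n=2$. There is a unique $\tau_*>0$ such that $\al-\tau_*\be$ is big with volume $\tau_*^2\be^2$, and $\zeta=1/\tau_*$ is the minimal slope of \cite{DMS}. For $0\le\tau\le\tau_*$ take the Zariski decomposition
$$\al-\tau\be=P(\tau)+N(\tau),\qquad N(\tau)=\sum_i a_i(\tau)Z_i .$$
Here the $Z_i$ are the finitely many irreducible curves with $P(\tau_*)\cdot Z_i=0$, and we call their union $Z$. The singular critical metric is $\chi_\infty+[N(\tau_*)]$, where $\chi_\infty$ is a K\"ahler form on $M\setminus Z$ with $\Lambda_{\chi_\infty}\om=\zeta$. Set
$$E_\infty=\frac{\zeta^2}{2}\,(\al-N(\tau_*))^2+\int_0^{\tau_*}\frac{\be\cdot N'(\tau)}{\tau}\,d\tau .$$

\begin{main}
Let $\om$ and $\chi_0$ be any K\"ahler forms on a compact surface $M$. Then the following hold, the estimates being for $t\ge2$.
\begin{enumerate}
\item[(i)] $0\le E(\chi_t)-E_\infty\le Ct^{-2}(\log t)^4$.
\item[(ii)] The flow $f_t$ has finite length, with
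$$\int_t^\infty\|\dot f_s\|\,ds\le Ct^{-1/2}(\log t)^2,$$
and it converges in $L^2$ and almost everywhere to a map $f_\infty:M\to M$.
\item[(iii)] There is an open set $U$ on which the convergence is in $C^\infty_{loc}$, and $f_\infty:(U,\chi_0)\to(M\setminus Z,\chi_\infty)$ is a symplectomorphism. For compact $K\subset M\setminus Z$,
$$\|\chi_t-\chi_\infty\|_{C^k(K)}\le C_{k,K}\,t^{-1/2}(\log t)^2 .$$
\item[(iv)] The rest of $M$ is collapsed onto the curves:
$$(f_\infty)_*\big(\chi_0^2|_{M\setminus U}\big)=\sum_i\Big(2\int_0^{\tau_*}\tau a_i'(\tau)\,d\tau\Big)\,\om\wedge[Z_i].$$
\end{enumerate}
\end{main}

Under the hypothesis of \cite{W1}, $Z$ is empty and $U=M$. The set $M\setminus U$ has positive volume exactly when $2c\al-\be$ is not nef. Neither the power $t^{-2}$ nor the restriction on the dimension can be improved.

\begin{theorem}\label{sharp}
(a) There are K\"ahler forms on a rational surface for which $E(\chi_t)-E_\infty\ge C^{-1}t^{-2}$ for all $t\ge1$.

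(b) For every positive function $\varepsilon(t)\to0$ there are K\"ahler forms on a smooth projective threefold for which $E(\chi_t)-\lim_{s\to\infty}E(\chi_s)$ is not $O(\varepsilon(t))$ and $f_t$ has infinite length.
\end{theorem}

We do not know whether the logarithms are needed, whether $f_t$ converges uniformly on surfaces, or whether it converges in the examples of (b).

Section 2 collects preliminaries and proves $E\ge E_\infty$. In section 3 we construct an approximate solution near $Z$. The main difficulty is at the singular points of $Z$, where the potentials on different branches do not match. In section 4 we glue this solution to $\chi_\infty$ and deduce (i) from the convexity of the $J$-functional. Section 5 completes the proof of the Main Theorem, and section 6 proves Theorem \ref{sharp}. Liu's convergence theorem is used only for (iii) and (iv).

\section{Preliminaries and notation}

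Write $\mu=\Lambda_\chi\om$. From now on $C$ and $c$ denote large and small positive constants depending only on the initial data. By the maximum principle, $\mu$ stays between its initial infimum and supremum. We have $\dot f_t=X\circ f_t$, where $\iota_X\chi_t=d^c\mu$. Integration by parts gives, for smooth $F$,
\begin{equation}\label{diss}
\begin{split}
\frac d{dt}\int F(\mu)\chi^n&=-n\int F''(\mu)\,d\mu\wedge d^c\mu\wedge(\mu\chi-(n-1)\om)\wedge\chi^{n-2}\\
&=-c_0\int F''(\mu)|X|_\om^2\,\chi^n
\end{split}
\end{equation}
with a universal $c_0>0$. In particular $dE/dt=-c_0\|\dot f_t\|^2$.

Give the space $\mathcal H$ of K\"ahler potentials the metric $\|\xi\|_p^2=\int\xi^2\chi_p^n$, with distance $d$. Let $\xi_{pq}$ be the initial velocity of the weak geodesic from $p$ to $q$, parametrized by $[0,1]$. By \cite{C3} (see also \cite[Theorem 3.1]{CC}), $d(p,q)=\|\xi_{pq}\|_p\le C\|p-q\|_{C^0}$, and along smooth paths
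\begin{equation}\label{firstvar}
\frac d{dt}\,\frac{d(p,q)^2}{2}=-\langle\xi_{pq},\dot p\rangle_p-\langle\xi_{qp},\dot q\rangle_q .
\end{equation}
The $J$-functional has gradient $\mu$ and is convex along weak geodesics \cite{C1,C2}, so
\begin{equation}\label{convex}
J(q)\ge J(p)+\langle\mu_p,\xi_{pq}\rangle_p .
\end{equation}
The next lemma is standard for gradient flows of convex functions \cite[Chapter 4]{AGS}.

\begin{lemma}\label{ags}
For a smooth path $p_t$ in $\mathcal H$, $\frac d{dt}d(\phi_t,p_t)\le\|\dot p_t+\mu_{p_t}\|_{p_t}$ for almost every $t$. For $q\in\mathcal H$ and $T>0$,
$$E(\chi_{t+T})\le E(\chi_q)+\frac{d(\phi_t,q)^2}{2T^2}.$$
\end{lemma}

\begin{proof}
The first claim follows from (\ref{firstvar}) and (\ref{convex}) used in both directions. These also give $\frac d{ds}\frac12d(\phi_s,q)^2\le J(q)-J(\phi_s)$. Put $d_1=d(\phi_{t+T},q)$. Since $dJ/ds=-2E$ and $E$ decreases, for $s\le t+T$ we have
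$$J(q)-J(\phi_s)\le d_1\sqrt{2E(\chi_q)}-2(t+T-s)E(\chi_{t+T}).$$
Integrate over $[t,t+T]$ and use $Td_1\sqrt{2E(\chi_q)}-d_1^2/2\le T^2E(\chi_q)$.
\end{proof}

If $\al-\tau\be$ is big and $\chi\in\al$ is K\"ahler, put $\Theta=\chi-\tau\om$. Let $v_\tau$ be the largest nonpositive $\Theta$-psh function, and let $A_\tau=\{v_\tau=0\}$. By Di Nezza and Trapani \cite{DT},
\begin{equation}\label{contact}
\int_{A_\tau}\Theta^n=\vol(\al-\tau\be),\qquad 1_{A_\tau}\,dd^cv_\tau\wedge\om^{n-1}=0 .
\end{equation}

\begin{lemma}\label{barrier}
Let $Z'\subset M$ be analytic of dimension at most one and let $\tau,\ep>0$. There is a smooth function $b$ such that $\chi'=\tau\om+dd^cb$ is positive and $\Lambda_{\chi'}\om<1/\tau+\ep$ near $Z'$.
\end{lemma}

\begin{proof}
At each singular or isolated point of $Z'$ take $\ep'\log(|z|^2+r^2)$ times a cutoff, with $\ep'$ and then $r$ small. This gives the inequality near those points and costs only $C\ep'\om$ elsewhere. Add a large multiple of $\sum\rho_j|g_j|^2$, where $\rho_j$ is a partition of unity and $g_j$ is a tuple of local generators of the ideal of $Z'$. On $Z'$ the Hessian of this function is semipositive, and at smooth points its kernel is the tangent line. Hence only the tangent direction contributes to the trace in the limit.
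\end{proof}

Until section 6, $n=2$. We use the standard properties of the Zariski decomposition \cite{Bo}. The volume of $\al-\tau\be$ is $P(\tau)^2$, every positive current in this class dominates $[N(\tau)]$, and $(Z_i\cdot Z_j)$ is negative definite. The $a_i$ are convex and nondecreasing. They are piecewise linear, since they solve a linear system on each interval where the support of $N$ is constant. Let $\tau_i>0$ be the largest $\tau\le\tau_*$ with $a_i(\tau)=0$. Then $P(\tau)\cdot Z_i=0$ on $[\tau_i,\tau_*]$, and therefore
\begin{equation}\label{dvol}
P\cdot N'=0,\qquad (P^2)'=-2P\cdot\be .
\end{equation}
Write $P_*=P(\tau_*)$ and $N_*=N(\tau_*)$. Fix $D=\sum d_iZ_i$, $d_i>0$, with $P_*-D$ K\"ahler. By the Nakai criterion \cite{La}, a small multiple of any divisor supported on $Z$ and negative on each $Z_i$ will do.

For $s=1/\tau\ge\zeta$ put $\al_s=\al-N(\tau)$ and
$$m(s)=s\al_s^2-2\al_s\cdot\be=s\,(P(\tau)^2-\tau^2\be^2),$$
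and put $m(s)=0$ for $s\le\zeta$. By (\ref{dvol}), $m'(s)=\al_s^2$ for $s>\zeta$. The measure $\nu=m''$ is positive and its only atom is at $\zeta$. Its moments of order $0$, $1$, $2$ are $\al^2$, $2\al\cdot\be$, $2E_\infty$.

Let $\chi\in\al$ have a $C^{1,1}$ potential and satisfy $\chi\ge c\om$. For Borel sets $A$ define
$$\Delta(s,A)=\int_A(s-\mu)\chi^2-m(s),\qquad \Delta(s)=\Delta(s,\{\mu\le s\})=\max_A\Delta(s,A).$$
Fubini's theorem shows that for any bounded measurable $h\ge0$,
\begin{equation}\label{layer}
E(\chi)-E_\infty=\int_0^\infty\Delta(s)\,ds=\frac12\int(\mu-h)^2\chi^2+\int_0^\infty\Delta(s,\{h\le s\})\,ds .
\end{equation}
We will often use Chen's identity \cite{C1}
\begin{equation}\label{square}
(1-\tau\mu)\chi^2=(\chi-\tau\om)^2-\tau^2\om^2 .
\end{equation}
For smooth $\chi$ and $0<\tau\le\tau_*$, let
$$Q_\tau=\chi-\tau\om+dd^cv_\tau-[N(\tau)]\ge0,\qquad \ell_\tau=\int_{M\setminus A_\tau}Q_\tau\wedge\om .$$

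\begin{lemma}\label{lower}
If $\chi$ is smooth and $0<\tau\le\tau'=\tau+\ep\le\tau_*$, then
$$\tau'\Delta(1/\tau',A_\tau)\ge2\ep\ell_\tau-C\ep^2+\tau^2\int_{M\setminus A_\tau}\om^2 .$$
In particular $\Delta(s)\ge0$ for all $s$, and $E(\chi)\ge E_\infty$.
\end{lemma}

\begin{proof}
The set $A_\tau$ misses the support of $N(\tau)$. By (\ref{contact}) and (\ref{square}),
$$\int_{A_\tau}(1-\tau'\mu)\chi^2=P(\tau)^2-2\ep\,(P(\tau)\cdot\be-\ell_\tau)+(\ep^2-\tau'^2)\int_{A_\tau}\om^2 .$$
Subtract $P(\tau')^2-\tau'^2\be^2$ and use (\ref{dvol}).
\end{proof}

\section{Estimates near the curves}

Assume that $Z$ is nonempty. Around its singular points fix disjoint coordinate balls $\{|z|<1\}$, in which $Z$ is a union of irreducible branches $B=\{\sigma_B=0\}$ meeting only at the centre, with $|\sigma_B|<1$. Put $Y_B=-\log|\sigma_B|^2$. Let $\sigma_i$ be the section defining $Z_i$. Choose Hermitian metrics, with curvature forms $\theta_i$, such that $Y_i=-\log|\sigma_i|^2$ is nonnegative and equals $\sum_{B\subset Z_i}Y_B$ in each ball. For $N=\sum a_iZ_i$ write $Y_N=\sum a_iY_i$ and $\theta_N=\sum a_i\theta_i$. Set
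$$Y=Y_D,\qquad \vartheta_\tau=\chi_0-\tau\om-\theta_{N(\tau)},\qquad \vartheta_*=\vartheta_{\tau_*}.$$
By the choice of $D$ there is a function $\psi$, with $\psi+Y$ smooth, such that $\vartheta_*+dd^c\psi\ge c\om$.

Choose $K_1>0$ with $a_i'\le K_1d_i$ for all $i$. Extend $N$ convexly by $N(\tau)=N_*+64K_1(\tau-\tau_*)D$ for $\tau\ge\tau_*$, and extend $P$ and $\vartheta$ accordingly. Let $T$ be large and put
$$t\in[T/2,3T],\qquad R=\frac{T}{16K_1\tau_*^2},\qquad W=\{Y>R\}.$$
Constants are independent of $T$. By the \L ojasiewicz inequality, $W$ lies within distance $e^{-cT}$ of $Z$.

The leading term of our approximate solution is a Legendre transform, of the kind used in \cite{RW}:
\begin{equation}\label{lead}
\bar\phi_t=\max_{0<\tau\le\tau_*}\big(-Y_{N(\tau)}-t/\tau\big).
\end{equation}
Call the maximizer $\bar\tau$. It lies in $[\min_i\tau_i,\tau_*]$. The one-sided derivatives at $\tau_*$ show that $\bar\tau=\tau_*$ on $\{Y\le8R\}$, and that on $W$ it is also the maximizer over all $\tau>0$.

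\begin{proposition}\label{neck}
There are a smooth closed form $S\ge0$ in the class $CT^{-3}\be$ and functions $\Phi^\eta_t$ on $W\setminus Z$, for $0\le\eta\le\tau_*$, with the following properties. We write $\Phi=\Phi^0$.
\begin{enumerate}
\item[(a)] $\Phi_t^\eta+Y_{N(\eta)}$ is locally $C^{1,1}$ on $W$, uniformly in $t$ for fixed $T$. Almost everywhere,
$$\chi_0+dd^c\Phi^\eta=(\max(\bar\tau,\eta)-C/T)\,\om+G+\Pi,$$
where $0\le G\le2C\om/T+2S$, $\Pi\ge0$ and $\Pi^2=0$.
\item[(b)] $\Phi^\eta=\Phi$ wherever $\bar\tau\ge\eta+C/T$.
\item[(c)] $\Phi$ is Lipschitz in $t$, $|\Phi-\bar\phi|\le C$ and $|\dot\Phi+1/\bar\tau|\le C/T$.
\end{enumerate}
\end{proposition}

The parameter $\eta$ will be used to compute the energy. The form $\Pi$ comes from the following fact.

\begin{lemma}\label{max}
Let $I$ be a finite union of compact intervals $I_k$ which is itself an interval. Suppose $\Psi(x,\lambda)$ is continuous, smooth for $\lambda$ in each $I_k$, and uniformly concave in $\lambda\in I$, with maximizer $\lambda(x)$. Then $\max_\lambda\Psi$ is locally $C^{1,1}$, and almost everywhere
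$$dd^c\max_\lambda\Psi=(dd^c_x\Psi)(x,\lambda(x))+\Pi,\qquad \Pi\ge0,\quad\Pi^2=0.$$
\end{lemma}

\begin{proof}
The one-sided derivatives $\Psi_\lambda$ are locally Lipschitz in $x$, so uniform concavity makes $\lambda(x)$ locally Lipschitz. Hence so is the differential $(d_x\Psi)(x,\lambda(x))$ of the maximum. Where $\lambda(x)$ is interior to some $I_k$, implicit differentiation gives $\Pi=d\Psi_\lambda\wedge d^c\Psi_\lambda/|\Psi_{\lambda\lambda}|$. Where it is an endpoint, $d\lambda=0$ almost everywhere and $\Pi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{neck}]
\emph{Step 1. Potentials on the curves.} For a smooth closed $(1,1)$-form $\theta$ on $M$, let $u[\theta]$ be the solution of mean zero of
$$\theta+dd^cu=\frac{[\theta]\cdot Z_i}{\be\cdot Z_i}\,\om$$
on the normalization of each $Z_i$. Let $\tilde a_j$ be the mollification of $a_j$ at scale $K_2/T$, where $K_2$ is a large constant. Put $u_\tau=u[\chi_0]-\sum_j\tilde a_j(\tau)u[\theta_j]$. For $\tau$ in a fixed compact interval,
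\begin{equation}\label{oncurve}
(\vartheta_\tau+dd^cu_\tau)|_{Z_i}=\Big(\frac{P(\tau)\cdot Z_i}{\be\cdot Z_i}+O(1/T)\Big)\om|_{Z_i}.
\end{equation}
Also $|u_\tau|+|\partial_\tau u_\tau|\le C$ and $|\partial_\tau^2u_\tau|\le CT/K_2$, with $C$ independent of $K_2$. Let $c_B(\tau)$ be the value of $u_\tau$ at the centre of the branch $B$.

Let $k\ge1$ bound the multiplicities of the branches, and put $r=T^{-4k}$. On $B$ replace $u_\tau$ by
$$\tilde u_\tau=c_B+\rho_0(|z|/r)(u_\tau-c_B),$$
where $\rho_0$ is a cutoff equal to $0$ on $[0,2]$ and $1$ on $[3,\infty)$. In terms of a uniformizer $w$ of a branch of multiplicity $j$, $|z|$ is comparable to $|w|^j$ and $\om|_B$ to $|w|^{2j-2}|dw|^2$. It follows that on $Z\cap\{|z|\le3r\}$,
\begin{equation}\label{cut}
\pm(\vartheta_\tau+dd^c\tilde u_\tau)\le Cr^{1/k-2}\om=CT^{-4}r^{-2}\om .
\end{equation}

Let $W'$ be $W$ with the balls $\{|z|\le r\}$ removed, and let $\sigma=\prod\sigma_i$. By the \L ojasiewicz inequality, $|\nabla\sigma|\ge T^{-C}$ on $Z$ outside the balls $\{|z|<r/2\}$. By the implicit function theorem, near each such point $Z$ is a graph in a ball of radius $T^{-C}$, with derivatives bounded by powers of $T$. So the nearest point projection $\pi:W'\to Z$ is smooth. We extend $\tilde u_\tau$ to $W'$ as $\tilde u_\tau\circ\pi$, which has $C^3$ norm at most $T^C$.

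If $x\in W'$ and $\pi(x)\in Z_i$, then $Y_j(x)\le C\log T$ for $j\ne i$. The function in (\ref{lead}) is therefore increasing for $\tau<\tau_i$, and so
\begin{equation}\label{range}
\bar\tau(x)\ge\tau_i .
\end{equation}

\emph{Step 2. Definition of $\Phi^\eta$.} The values $c_B$ at a singular point need not agree. We compensate by reparametrizing $\tau$ on each branch. Define $e_B$ by
$$-\frac{t}{e_B(\tau)}=c_B(\tau)-\frac t\tau .$$
On a fixed compact interval of $(0,\infty)$, each of the maps $e=e_B^{\pm1}$ and $e=e_{B'}^{-1}e_B$ satisfies
\begin{equation}\label{reparam}
|e-\tau|+|e'-1|\le C/T,\qquad |e''|\le C/K_2,\qquad|\partial_te|\le C/T^2,
\end{equation}
where the middle constant is independent of $K_2$ for large $T$.

Put $b_i(\tau)=a_i(\max(\tau,\eta))$, and $b_B=b_i$ for $B\subset Z_i$. On $W\cap\{|z|<3r/2\}$ define
$$\Psi(x,\tau)=-\sum_Bb_B(e_B^{-1}\tau)\,Y_B-\frac t\tau .$$
Let $\rho$ be a fixed cutoff supported in the balls and equal to $1$ on $\{|z|\le1/2\}$. On $W'$ define
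$$\Psi(x,\tau)=-\sum_ib_i(\tau)Y_i+\tilde u_\tau-\frac t\tau-\rho\sum_{B'\ne B}\big(b_{B'}(e_{B'}^{-1}e_B\tau)-b_{B'}(\tau)\big)Y_{B'} .$$
The last term appears only in the balls, and $B$ is the branch containing $\pi(x)$. On the overlap $\tilde u_\tau=c_B(\tau)$, so the second formula at $\tau$ equals the first at $e_B(\tau)$.

Both formulas have the shape
\begin{equation}\label{shape}
\Psi=-\sum_jb_j(e_j\tau)\,y_j(x)+u(x,\tau)-\frac t\tau,\qquad \sum_jb_j(\tau)y_j=Y_{N(\max(\tau,\eta))}.
\end{equation}
Here $y_j\ge0$, each $b_j$ is one of the $b_i$, the $e_j$ satisfy (\ref{reparam}), and $u$ is $0$ or $\tilde u_\tau$. Let $\tau$ range over $[\frac12\min_i\tau_i,2\tau_*]$. If $K_2$ is large, then as functions of $\log\tau$ the $e_j$ are convex and $u-t/\tau$ is uniformly concave. Thus $\Psi$ is uniformly concave in $\log\tau$.

Put $\tau'=\max(\bar\tau,\eta)$. It maximizes $-Y_{N(\max(\tau,\eta))}-t/\tau$, so
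$$\sum b_j'(\tau'-)\,y_j\le t/\tau'^2\le\sum b_j'(\tau'+)\,y_j .$$
At $\tau=\tau'+C'/T$ with $C'$ large, (\ref{reparam}) gives
$$\partial_\tau\Psi\le-(1-C/T)\,t/\tau'^2+C+t/\tau^2<0 .$$
In the same way $\partial_\tau\Psi>0$ at $\tau'-C'/T$. Hence the maximizer $\hat\tau$ of $\Psi$ satisfies
\begin{equation}\label{locate}
|\hat\tau-\tau'|\le C/T .
\end{equation}
In particular the two formulas have the same maximum on the overlap. With $\varepsilon=\sup_W|\sigma|\le e^{-cT}$, define
$$H=T^{-3}\big(\log(|\sigma|^2+\varepsilon^2)+\rho\log(|z|^2+r^2)\big),\qquad\Phi^\eta=\max_\tau\Psi+H .$$

\emph{Step 3. Properties (b) and (c).} If $\bar\tau\ge\eta+C/T$, the truncation does not affect $\Psi$ on the interval given by (\ref{locate}). This proves (b). Since the $b_j$ are nondecreasing and $y_j\ge0$, a change of the $e_j$ by at most $\ep$ is compensated by decreasing $\tau$ by $C\ep$, which changes $u-t/\tau$ by at most $CT\ep$. Taking $\ep=C/T$ gives $|\Phi-\bar\phi|\le C$, as $|H|\le1$. Taking $\ep=C|t'-t|/T^2$ gives
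$$\Phi_{t'}-\Phi_t\ge-(t'-t)/\hat\tau_t-C|t'-t|/T$$
for $t'$ on either side of $t$. With (\ref{locate}) this proves (c).

\emph{Step 4. Property (a).} Lemma \ref{max} applies off $Z$. Adding $Y_{N(\eta)}$ replaces $b_j$ by $b_j-b_j(0)$ in (\ref{shape}). This function vanishes on an initial interval and has slope at least $c$ after it. Near a point $x_0\in Z$, the maximizer therefore lies in the interval on which the coefficients of all $y_j$ with $y_j(x_0)=\infty$ vanish. Lemma \ref{max} applies on that interval, and the regularity follows.

It remains to estimate
$$\Gamma=\chi_0+(dd^c_x\Psi)(x,\hat\tau)-\tau'\om .$$
Let $\Xi=|\sigma|^{-2}d|\sigma|^2\wedge d^c|\sigma|^2$, which is a smooth semipositive form. We claim that on $W\setminus Z$,
\begin{equation}\label{gamma}
\pm\Gamma\le C\big(T^{-1}+T^{-4}r^{-2}1_{\{|z|\le4r\}}\big)\om+T^C\,\Xi .
\end{equation}
Where the first formula for $\Psi$ applies, $\Gamma=\chi_0-\tau'\om$ and this is clear. On $W'$ the forms $dd^c(\rho Y_{B'})$, $B'\ne B$, are bounded, so
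$$\Gamma=(\vartheta_\tau+dd^c\tilde u_\tau)|_{\tau=\hat\tau(x)}+O(1/T).$$
Consider this form at $\pi(x)\in Z_i$. By (\ref{range}) and (\ref{locate}), $P(\hat\tau)\cdot Z_i=O(1/T)$. So (\ref{oncurve}) and (\ref{cut}) bound its tangential component by the first term of (\ref{gamma}). Its other components are at most $T^C$. At $\pi(x)$ the kernel of $\Xi$ is the tangent line, and its other eigenvalue is at least $T^{-C}$. The Cauchy--Schwarz inequality gives the bound at $\pi(x)$. Moving to $x$ costs at most $T^Ce^{-cT}$, which proves (\ref{gamma}).

Finally let $S=dd^cH+CT^{-3}\om$. For large $C$ it is semipositive on $M$, and on $W$
$$S\ge cT^{-3}\big(\varepsilon^{-2}\,\Xi+r^{-2}1_{\{|z|\le4r\}}\om\big).$$
Thus $\pm\Gamma\le C\om/T+S$. So $G=\Gamma+dd^cH+C\om/T$ satisfies (a), after increasing $C$.
\end{proof}

By \cite[Theorems 4.1 and 5.1]{BEGZ} there is a $\vartheta_*$-psh function $w\le0$ with minimal singularities, smooth off $Z$, such that $\Theta_\infty=\vartheta_*+dd^cw$ satisfies $\Theta_\infty^2=\tau_*^2\om^2$ on $M\setminus Z$. The metric of \cite{DMS} is $\chi_\infty=\tau_*\om+\Theta_\infty$.

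\begin{lemma}\label{loglog}
$w\ge-C\log(2+Y)$.
\end{lemma}

\begin{proof}
Take $t=T=2^k$ and write $R_k$ for $R$. On $\{R_k<Y<8R_k\}$ the function $u_k=\Phi-\bar\phi$ satisfies $|u_k|\le C$ and $\vartheta_*+dd^cu_k\ge-C\om/R_k$. For a large constant $K$ and $k\ge k_0(K)$, the function
$$w_k=(1-K/R_k)u_k+(K/R_k)\psi-2Kk$$
is $\vartheta_*$-psh there. It equals $-KY/R_k-2Kk+O(1)$, with $O(1)$ independent of $K$. So on their common domain, $w_{k+1}<w_k$ where $Y\le3R_k$ and $w_{k+1}>w_k$ where $Y\ge5R_k$.

Choose $C'$ with $\psi+C'>w_{k_0}$. At each point take the maximum of $\psi+C'$ and those $w_k$ which are defined there. The result is $\vartheta_*$-psh off $Z$ and bounded above, so it extends to $M$. It is at least $-C\log(2+Y)$, and $w$ has minimal singularities.
\end{proof}

\section{Energy estimate}

We now prove part (i) of the Main Theorem.

\begin{theorem}\label{energy}
If $n=2$, then $0\le E(\chi_t)-E_\infty\le Ct^{-2}(\log t)^4$ for $t\ge2$.
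\end{theorem}

The key result is the following.

\begin{proposition}\label{key}
For each large $T$ there is a smooth path $p_t\in\mathcal H$, $T\le t\le2T$, with $|p_t-\bar\phi_t|\le C\log T$ and
$$\int_T^{2T}\|\dot p_t+\mu_{p_t}\|_{p_t}\,dt\le C\log T,\qquad \min_tE(\chi_{p_t})\le E_\infty+C\frac{(\log T)^2}{T^2}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{energy}]
Take these paths for $T=2^k$. Consecutive paths have endpoints within distance $Ck$, since $\bar\phi_t$ does not depend on $T$. The first part of Lemma \ref{ags}, summed over $k$, gives $d(\phi_t,p_t)\le C(\log T)^2$ on $[T,2T]$. Apply the second part with $q=p_t$ of least energy to get
$$E(\chi_{3T})\le E_\infty+CT^{-2}(\log T)^4.$$
The theorem follows from the monotonicity of $E$ and Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $Z$ is empty, take $p_t=w-\zeta t$. Otherwise put $\de=K_3(\log T)/T$ and
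$$\phi^{out}=-Y_{N_*}-\zeta t+w+\de(4R-Y),$$
so that $\chi_0+dd^c\phi^{out}=\chi_\infty-\de\theta_D$ off $Z$. By Lemma \ref{loglog}, on $\{R<Y<8R\}$ we have $\phi^{out}-\Phi=\de(4R-Y)+O(\log T)$. Fix $K_3$ large and take a regularized maximum. We obtain a $C^{1,1}$ function $\hat\phi$ on $M$, equal to $\phi^{out}$ on $\{Y\le2R\}$ and to $\Phi$ on $\{Y\ge6R\}$.

Write $\hat\chi=\chi_0+dd^c\hat\phi$, $\hat\mu=\Lambda_{\hat\chi}\om$ and $g=1/\bar\tau$. For a large constant $C_1$,
\begin{equation}\label{glued}
|\hat\phi-\bar\phi|\le C\log T,\quad|\partial_t\hat\phi+g|\le C/T,\quad\hat\Theta:=\hat\chi-(\bar\tau-C_1\de)\om\ge0 .
\end{equation}
In particular $\hat\mu\le C$.

Let $h=g+C_2/T$ with $C_2$ large, and let $s_0=\min h=\zeta+C_2/T$. For $s\ge s_0$, Proposition \ref{neck}(b) shows that $\Phi^{1/s}=\Phi$ where $h\le s$, and this includes the gluing region. Using $\Phi^{1/s}$ in place of $\Phi$ and discarding $[N(1/s)]$, we get a form $\hat\chi_s\in\al_s$ with $C^{1,1}$ potential. Almost everywhere,
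\begin{equation}\label{trunc}
\hat\chi_s=\hat\chi\ \text{ on }\{h\le s\},\qquad\hat\chi_s\ge(1/s-C/T)\,\om\ \text{ on }\{h>s\}\subset W.
\end{equation}

\emph{Step 1. The gluing region.} We claim that
\begin{equation}\label{collar}
\int_{\{2R<Y<6R\}}\hat\Theta^2\le C\de^2 .
\end{equation}
Let $\varrho=R^{-1}(\max(-Y,-R)-\max(-Y,-2R))$, with regularized maxima. Then $R\varrho$ is a difference of two $C\om$-psh functions. So $dd^c\varrho\wedge\om$ has total variation at most $C/R$, and $|w|\le C\log T$ on its support. Hence
\begin{equation}\label{tail}
\int_{\{Y>2R\}}\Theta_\infty\wedge\om\le2\int\varrho\,\vartheta_*\wedge\om+2\int w\,dd^c\varrho\wedge\om\le C\de .
\end{equation}
The form $\Theta'=\hat\chi_{s_0}-(\tau_*-C_1\de)\om$ is semipositive on $M$ and equals $\hat\Theta$ on $\{Y<8R\}$. Its class is $P_*+C_1\de\be+(N_*-N(1/s_0))$. Since $P_*\cdot Z_i=0$,
$$\int_M\Theta'^2=P_*^2+2C_1\de\,P_*\cdot\be+O(\de^2).$$
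On $\{Y\le2R\}$ we have $\Theta'=\Theta_\infty+\de(C_1\om-\theta_D)$. By (\ref{tail}) and $\int_W\om^2\le e^{-cT}$, the integral of $\Theta'^2$ over this set has the same value up to $O(\de^2)$. Subtracting gives (\ref{collar}).

\emph{Step 2. The error in the equation.} We claim that
\begin{equation}\label{ltwo}
\int(\hat\mu-g)^2\hat\chi^2\le C\de^2 .
\end{equation}
On $\{Y\le2R\}$ we have $|\hat\mu-g|\le C\de$, because $\chi_\infty\ge\tau_*\om$. Elsewhere (\ref{square}) gives
$$|\hat\mu-g|\,\hat\chi^2\le C(\de\hat\chi^2+\hat\Theta^2+\om^2).$$
On $\{Y\ge6R\}$, Proposition \ref{neck}(a) gives $\hat\Theta=G'+\Pi$ with $0\le G'\le C\de\om+2S$. As $\Pi^2=0$,
$$\hat\Theta^2\le2G'\wedge\hat\chi\le C\de\hat\chi^2+4S\wedge\hat\chi,$$
and $\int S\wedge\hat\chi\le CT^{-3}$. With (\ref{collar}) this shows that $\int(|\hat\mu-g|-C\de)_+\,\hat\chi^2\le C\de^2$. Since $\hat\mu-g$ is bounded, (\ref{ltwo}) follows.

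\emph{Step 3. The energy.} Apply (\ref{layer}) to $\hat\chi$ and $h$. The first term is $O(\de^2)$ by (\ref{ltwo}). The integrand of the second is $-m(s)\le0$ for $s<s_0$, and it vanishes for $s$ beyond a large constant $s_1$. For $s_0\le s\le s_1$, we have $m(s)=\int(s\hat\chi_s^2-2\om\wedge\hat\chi_s)$, so (\ref{trunc}) and (\ref{square}) give
\begin{align*}
\Delta(s,\{h\le s\})&=\int_{\{h>s\}}(2\om\wedge\hat\chi_s-s\hat\chi_s^2)\le\frac CT\int_{\{h>s\}}\hat\chi_s^2+C\int_W\om^2\\
&\le\frac CT\Big(m'(s)-\int_{\{h\le s\}}\hat\chi^2\Big)+Ce^{-cT}.
\end{align*}
The integral of the last bracket over $[s_0,s_1]$ is $\int(h-\hat\mu)\hat\chi^2-m(s_0)$, which is at most $C\de$ by (\ref{ltwo}). Therefore $E(\hat\chi)\le E_\infty+C\de^2$.

Finally fix $T$ and mollify $\hat\phi$ in space and time, using charts and a partition of unity. The mollifications and their first space derivatives converge uniformly, so their forms are eventually at least $c\om$. These forms and the time derivatives converge boundedly and almost everywhere on $M\times[T,2T]$. By (\ref{glued}), (\ref{ltwo}), Step 3 and dominated convergence, a fine enough mollification is the required path.
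\end{proof}

\section{Convergence of the flow}

\noindent\emph{Proof of (ii).} By (\ref{diss}) and Theorem \ref{energy},
$$\int_t^{2t}\|\dot f_s\|\,ds\le C\sqrt{t\,(E(\chi_t)-E_\infty)}\le Ct^{-1/2}(\log t)^2 .$$
Summing over dyadic intervals gives the length estimate. By Minkowski's inequality the function $x\mapsto\int_t^\infty|\dot f_s(x)|_\om\,ds$ obeys the same bound in $L^2$. So almost every trajectory has finite length, and $f_t$ converges almost everywhere and in $L^2$.

\bigskip
\noindent\emph{Proof of (iii).} Let $c(t)$ be the mean of $\phi_t$ with respect to $\om^2$. Liu \cite[Theorem 1.2]{Li} proves that $\chi_t\to\chi_\infty+[N_*]$ as currents, that $c'(t)\to-\zeta$, and that $\phi_t-c(t)$ converges in $C^\infty_{loc}$ outside a proper analytic set $Z'$. We may assume $Z'\supset Z$. We first check that the convergence is smooth on all of $M\setminus Z$.

Put $\psi'=\psi-Y_{N_*}$, so that $\chi_0+dd^c\psi'\ge(\tau_*+2\ep)\om$ for some $\ep>0$. Lemma \ref{barrier} gives a smooth $b$ such that $\psi'+b+c(t)$ is a subsolution of (\ref{flow}) near $Z'$ for large $t$. The maximum principle on a neighbourhood of $Z'$, with Liu's bound outside it, gives $\phi_t-c(t)\ge\psi'-C$. Also $\phi_t-c(t)\le C$.

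Now apply the calculation of \cite[section 3]{W1}, as in \cite{SW}, to $\log\Lambda_\om\chi-A(\phi_t-c(t)-\psi')$ with $A$ large. This tends to $-\infty$ along $Z$. At a maximum point, the eigenvalues $\lambda_1\ge\lambda_2$ of $\chi$ with respect to $\om$ satisfy
$$-c'(t)+\sum_j\Big(\frac{\tau_*+\ep}{\lambda_j^2}-\frac2{\lambda_j}\Big)\le\frac C{\lambda_1}.$$
The term with $j=2$ is at least $-1/(\tau_*+\ep)$, so $\lambda_1\le C$ there when $t$ is large. Hence $\Lambda_\om\chi\le Ce^{-A\psi'}$. The Evans--Krylov and Schauder estimates now give $\chi_t\to\chi_\infty$ in $C^\infty_{loc}(M\setminus Z)$.

The function $\mu$ solves the linearization of (\ref{flow}), which has no zero order term. So its first derivatives solve a linear parabolic system, uniformly controlled on compact subsets of $M\setminus Z$. Interior estimates and (\ref{diss}) give
$$\sup_{j\le t\le j+1}\|d\mu\|_{C^k(K)}\le C_{k,K}\big(E(\chi_{j-1})-E(\chi_{j+1})\big)^{1/2}.$$
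Sum over $j$, using the Cauchy--Schwarz inequality on dyadic blocks. We obtain
\begin{equation}\label{local}
\int_t^\infty\big(\|d\mu\|_{C^k(K)}+\|X\|_{C^k(K)}\big)\,ds\le C_{k,K}\,t^{-1/2}(\log t)^2 .
\end{equation}
As $\dot\chi=-dd^c\mu$, this gives the rate in (iii).

By (\ref{local}), for each compact $K\subset M\setminus Z$ and large fixed $s$, the maps $f_t\circ f_s^{-1}$ and their inverses stay close to the identity near $K$ and converge smoothly there as $t\to\infty$. Let $U$ be the set of points whose trajectory has a limit point outside $Z$. It follows that $U$ is open, that $f_t$ converges in $C^\infty_{loc}(U)$, and that $f_t^{-1}$ converges in $C^\infty_{loc}(M\setminus Z)$ to the inverse of $f_\infty|_U$. The identity $f_t^*\chi_t=\chi_0$ passes to the limit.

\bigskip
\noindent\emph{Proof of (iv).} Since $(f_t)_*\chi_0^2=\chi_t^2$, it is enough to find the weak limit of $\chi_t^2$. The functions $\Delta(s)$ for $\chi_t$ are nonnegative and uniformly Lipschitz, and their integrals tend to zero. So they tend to zero, and $\mu_*\chi_t^2\to\nu$.

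Fix $0<\tau<\tau_*$ and put $s=1/\tau$. Lemma \ref{lower} shows that $\ell_\tau$, $\int_{M\setminus A_\tau}\om^2$ and $\Delta(s)-\Delta(s,A_\tau)$ all tend to zero. The last quantity is the integral of $|s-\mu|\chi_t^2$ over the symmetric difference of $A_\tau$ and $\{\mu\le s\}$. Since $\nu$ has no atom at $s$, the $\chi_t^2$-measure of this set tends to zero.

Next, $v_\tau+\phi_t-\sup\phi_t$ and $\phi_t-\sup\phi_t$ are nonpositive $\chi_0$-psh functions which agree on $A_\tau$. By compactness, $v_\tau\to0$ in $L^1$. By (\ref{contact}),
$$1_{M\setminus A_\tau}(\chi_t-\tau\om)\wedge\om=([N(\tau)]-dd^cv_\tau)\wedge\om+1_{M\setminus A_\tau}Q_\tau\wedge\om .$$
Together these facts give $1_{\{\mu>1/\tau\}}\chi_t\wedge\om\to[N(\tau)]\wedge\om$.

Finally write
$$\chi_t^2=\frac2\mu\,\chi_t\wedge\om=2\Big(\tau_*-\int_0^{\tau_*}1_{\{\mu>1/\tau\}}\,d\tau\Big)\chi_t\wedge\om+\tau_*(\zeta-\mu)_+\chi_t^2 .$$
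The last term has mass $\tau_*\Delta(\zeta)\to0$. Therefore
$$\chi_t^2\to\chi_\infty^2+2\int_0^{\tau_*}[N_*-N(\tau)]\wedge\om\;d\tau .$$
By (iii) the first term is the image of $\chi_0^2|_U$. An integration by parts in $\tau$ completes the proof of the Main Theorem. \qed

\section{Two examples}

\noindent\emph{Proof of Theorem \ref{sharp}(a).} We use a cycle of curves with non-unitary monodromy, a known obstruction to semipositivity (see \cite{Ko}).

In $\mathbf P^1\times\mathbf P^1$, with coordinates $(x,y)$, blow up three points on each of the lines $x=0,\infty$ and $y=0,\infty$. On $y=0$ take points with $\log|x|^2=1$. On the other lines take points whose free coordinate has modulus one. Let $Z_1,\dots,Z_4$ be the strict transforms and $H_1,H_2$ the fibre classes. Then $P_0=\sum Z_i+H_1+H_2$ is nef, $P_0\cdot Z_i=0$ and $P_0^2=6$.

Take any K\"ahler class $\be$, and $\al=\be+KP_0$ with $K>0$ and $6K^2>\be^2$. Then $\tau_*>1$. Let $\tau$ range over a compact interval $I\subset(1,\tau_*)$. Since $(\al-\tau\be)\cdot Z_i<0$, we have $a_i(\tau)\ge c$ and $P(\tau)\cdot Z_i=0$ for these four curves.

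The function $v_\tau+\phi_t+Y_{N(\tau)}$ is $\vartheta_\tau$-psh, so it exceeds its mean by at most $C$. Hence $Y_{N(\tau)}\le\operatorname{osc}\phi_t+C\le Ct$ on $A_\tau$. Thus $A_\tau$ misses the sets $\{|\sigma_i|^2\le e^{-R}\}$, where now $R=C't$ with $C'$ large.

Let $\kappa$ be a smooth odd function, convex on $(-\infty,0]$, with $\kappa(u)=u$ for $|u|\le R$ and $\kappa'(u)=0$ for $|u|\ge R+1$. Put $L_x=\kappa(\log|x|^2)$ and $L_y=\kappa(\log|y|^2)$. Since $Q_\tau$ is closed,
\begin{equation}\label{sym}
\int L_x\,dd^cL_y\wedge Q_\tau=\int L_y\,dd^cL_x\wedge Q_\tau .
\end{equation}
We have $dd^cL_y=\varpi_0-\varpi_\infty$, where these are semipositive forms in the fibre class, supported near $y=0$ and $y=\infty$. The mass $q$ of $\varpi_0\wedge Q_\tau$ is the degree of $P(\tau)$ on a fibre, so $c\le q\le C$.

Fix a small $\ep_0>0$. We claim that $\varpi_0\wedge Q_\tau$ has mass at most $C_{\ep_0}\ell_\tau$ outside the annulus $\{|\log|x|^2-1|<\ep_0\}$. Let $Z_1$ be the curve over $y=0$. Choose its metric so that $|\sigma_1|=|y|$ on the part of $\{|y|\le1/2\}$ outside the annulus. Let $\tilde\kappa(u)=\max(\kappa(u),u)$, and put $u=\log|\sigma_1|^2$. The smooth form
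$$\theta_1+dd^c\tilde\kappa(u)=\tilde\kappa''\,du\wedge d^cu+(1-\tilde\kappa')\theta_1$$
has zero pairing with $Q_\tau$, as $P(\tau)\cdot Z_1=0$. Its first term is semipositive and dominates $\varpi_0$ outside the annulus. Its second term is bounded and vanishes on $A_\tau$. The claim follows.

The same argument applies to the other three lines. So the left side of (\ref{sym}) is $q$ and the right side is $0$, up to errors at most $C\ep_0+C_{\ep_0}R\ell_\tau$. Taking $\ep_0$ small gives $\ell_\tau\ge c/t$. Lemma \ref{lower}, with $\ep$ a small multiple of $1/t$, now gives $\Delta(1/(\tau+\ep))\ge c/t^2$ for all $\tau\in I$. We conclude by (\ref{layer}). \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{sharp}(b).} We construct a family in which the limiting energy detects the volume of a divisor, and this volume jumps at a dense set of parameters. For other jumps of positivity in families, see \cite{Les,PS}.

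Let $L$ be a line bundle of degree three on an elliptic curve and let $F\in\operatorname{Pic}^0$. Consider the scroll $S=\mathbf P(L\oplus(L\otimes F))\subset\mathbf P^5$. Its two disjoint sections have numerical class $\Sigma$, with $\Sigma^2=0$, and its hyperplane class is $\Sigma+L$. Choose $p\in S$ off these sections.

The bundle $\mathbf P(\mathcal O\oplus L\oplus(L\otimes F))$ is a small resolution of the cone over $S$ in $\mathbf P^6$, with exceptional curve $Z_1$. Let $M$ be its blow-up at two points, not on $Z_1$, of the line over $p$. Let $Z_2$ be the strict transform of that line and put $Z=Z_1\cup Z_2$. Using a Poincar\'e bundle trivialized along a point of the curve, we make these choices in a smooth projective family over $\operatorname{Pic}^0$.

Write $H$ for the hyperplane class of $\mathbf P^6$, $e$ for the sum of the two exceptional divisors, and $P_0=2H-e$. The classes $H$, $L$ and $P_0$ are base point free. The system $|H-e|$ has base locus $Z$, and the cones over the two sections have class $H-L$ and meet only in $Z_1$. It follows that $P_0$ is positive on every curve not in $Z$, so positive combinations of $P_0$, $H$, $L$ are ample. Put
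$$\be=P_0+H+L,\qquad\al=12P_0+\tfrac32H+\tfrac12L .$$
Choose $\om\in\be$ and $\chi_0\in\al$, smoothly in $F$, with $\chi_0>\frac25\om$. Since
$$\al-4\be=8(H-e)+4(H-L)+\tfrac32H+\tfrac12L,$$
there is a function $\psi$, smooth off $Z$ and tending to $-\infty$ along $Z$, with $\chi_0+dd^c\psi\ge4\om$.

Set $\gamma_\tau=\al-\tau\be$ and $V(\tau)=\vol(\gamma_\tau)-\gamma_\tau^3$. By (\ref{diss}), $K_s(t)=\int(\mu-s)_+\chi_t^3$ decreases in $t$. So $\mu_*\chi_t^3$ has a limit, which we again call $\nu$.

\begin{lemma}\label{formula}
If $s=1/\tau\ge5/6$, then $\lim_{t\to\infty}K_s(t)=sV(\tau)$.
\end{lemma}

\begin{proof}
Along the flow $\mu<15/2$, so $\Lambda_\om\chi\ge9/\mu>\tau$. Hence
$$(\mu-s)\chi^3=-s(\chi-\tau\om)^3+\tau(3\chi-\tau\om)\wedge\om^2\ge-s(\chi-\tau\om)^3 .$$
Integrating over $M\setminus A_\tau$ and using (\ref{contact}) gives $K_s(t)\ge sV(\tau)$.

For the converse, let $v$ be the envelope $v_\tau$ for $\chi_0$. It is locally bounded off $Z$. We claim that for each $\ep>0$,
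\begin{equation}\label{sub}
\phi_t\ge v-(s+\ep)t-C_\ep .
\end{equation}
The maximum principle gives $\phi_t\ge\psi-3t/4-C$, which proves this outside any neighbourhood of $Z$. Demailly's regularization \cite[Theorem 3.2]{DP} gives $v'\ge v$, smooth apart from logarithmic poles, with $\chi_0+dd^cv'\ge\tau'\om$ and $\tau'$ as close to $\tau$ as we like. With $b$ from Lemma \ref{barrier}, $v'+b-(s+\ep)t$ is a subsolution near $Z$. The maximum principle there proves (\ref{sub}).

Let $u_k$ be the largest $\chi_0$-psh function below $\min(0,v+k)$. For large $t$ we have $u_k-(s+2\ep)t\le\phi_t$. Then $u_k-r(s+2\ep)t$, $0\le r\le1$, lies below the weak geodesic from $0$ to $\phi_t$. So
\begin{equation}\label{speed}
\xi_{0\phi_t}\ge-(s+2\ep)t\quad\text{on }\{u_k=0\}.
\end{equation}
Use brackets for non-pluripolar products. The functions $u_k$ and $v$ have the same singularity type, hence the same mass, and
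$$\langle\chi_{u_k}^3\rangle\le1_{\{u_k=0\}}\chi_0^3+1_{\{v\le-k\}}\langle\chi_v^3\rangle$$
by \cite[Theorem 1.1 and Lemma 3.7]{DDL}. Thus $\liminf_k\int_{\{u_k=0\}}\chi_0^3\ge\int\langle\chi_v^3\rangle$.

We now compare $\mu$ with $\xi_{\phi_t0}/t$. Let $\lambda=\lim\|\mu\|_{\phi_t}>0$ and $d(t)=d(0,\phi_t)$. By (\ref{firstvar}), $d'=\langle\mu,\xi_{\phi_t0}\rangle/d\le\|\mu\|$. By (\ref{convex}),
$$\lambda^2(t-t_0)\le J(\phi_{t_0})-J(\phi_t)\le\|\mu\|_{\phi_{t_0}}\,d(\phi_{t_0},\phi_t).$$
So $d(t)/t\to\lambda$, and $d'\to\lambda$ along a sequence of times tending to infinity. Along it,
$$\|\mu-\xi_{\phi_t0}/t\|^2=\|\mu\|^2-2d'd/t+d^2/t^2\to0 .$$
By \cite{Be}, the distribution of $\xi_{\phi_t0}$ under $\chi_t^3$ is that of $-\xi_{0\phi_t}$ under $\chi_0^3$. Letting $t\to\infty$, $k\to\infty$ and $\ep\to0$ in (\ref{speed}), we get $\nu((s,\infty))\le\al^3-\int\langle\chi_v^3\rangle$.

Expand $\chi_v=(\chi_v-\tau\om)+\tau\om$. The first summand has minimal singularities in $\gamma_\tau$ and has locally bounded potentials off a curve. The volume is $C^1$, with $\frac d{d\tau}\vol(\gamma_\tau)=-3\langle\gamma_\tau^2\rangle\cdot\be$ by \cite{WN}. Therefore
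$$\int\langle\chi_v^3\rangle-\al^3=V+3\tau(\langle\gamma_\tau^2\rangle-\gamma_\tau^2)\cdot\be=V-\tau V'=\frac d{ds}\big(sV(1/s)\big).$$
Since $V=0$ for small $\tau$, integrating the bound on $\nu$ from $s$ to $\infty$ gives $\lim K_s(t)\le sV(\tau)$.
\end{proof}

\begin{lemma}\label{jump}
If $F_0$ is torsion, there is $\tau\in(1,6/5]$ such that $\vol(\gamma_\tau)$, as a function of $F$, is discontinuous at $F_0$.
\end{lemma}

\begin{proof}
If $F$ has order $k$, then $p$ lies on a smooth irreducible curve $\Gamma\subset S$ of class $k\Sigma$, a fibre of the elliptic pencil. On the blow-up of $S$ at $p$, its strict transform has square $-1$ and has degree $3k$ on $L$. Adding $L/3k$ to it therefore gives a nef class. Nefness passes to very general members of a family. So for very general $F$, all $k$, and all effective $\mathbf Q$-divisors $D'$ on $S$,
\begin{equation}\label{sesh}
(k\Sigma+L/3k)\cdot D'\ge\operatorname{mult}_pD' .
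\end{equation}

Let $F_0$ have order $j$. Fix a rational $\ep$ with $0<\ep\le1/(5j)$, and put $x=\frac12+\ep$ and
$$\gamma=\gamma_{1+\ep}=(11-\ep)P_0+x(H-L)-2\ep H .$$
Blow up $Z_1$. The exceptional divisor is $S$, with conormal class $\Sigma+L$. The blown-up threefold is a $\mathbf P^1$-bundle over $S$ blown up at two points of one fibre. So the strict transform $\tilde Z_2$ has normal bundle $\mathcal O(-2)^{\oplus2}$, and it meets $S$ at $p$.

Let $F$ be very general. Take an effective $\mathbf Q$-divisor of class $\gamma$, with multiplicity $x+y$ along $Z_1$ and strict transform $\tilde D$. Then $\tilde D|_S\equiv(x+y)\Sigma+yL$ is effective, so $y\ge0$. Also $\tilde D\cdot\tilde Z_2=-2\ep-y$, which forces multiplicity at least $\ep$ along $\tilde Z_2$. By (\ref{sesh}), $3ky+(x+y)/k\ge\ep$. Fixing $k\ge2x/\ep$ gives $y\ge y_0:=\ep/(8k)$. By the semicontinuity of $h^0$,
$$\vol_F(\gamma)=\vol_F(\gamma-(x+y_0)S)\le\vol_{F_0}(\gamma-(x+y_0)S).$$

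For $F_0$, let $G_0$ and $G$ be the strict transforms in $M$ of the cones over a section and over $\Gamma$. Their classes are $H-L$ and $j(H-L)-e$, and their multiplicities along $Z_1$ are $1$ and $j$. Then
$$\gamma\equiv(11-2\ep)P_0+(x-j\ep)G_0+\ep G,$$
so the asymptotic multiplicity of $\gamma$ along $S$ is at most $x$. By \cite[Theorem A]{FKL}, subtracting from a big divisor more than its asymptotic multiplicity along a prime divisor strictly lowers the volume. Hence $\vol_{F_0}(\gamma-(x+y_0)S)<\vol_{F_0}(\gamma)$. Very general $F$ are dense, and the lemma follows.
\end{proof}

We can now finish the proof. Suppose that $E(\chi_t)$ converges uniformly for $F$ in some open set. The functions $K_s(t)-\lim K_s$ are nonnegative and uniformly Lipschitz in $s$, with integral $E(\chi_t)-\lim E$. So each $K_s(t)$ converges uniformly too. The flow depends continuously on $F$ for finite times, so by Lemma \ref{formula} the volumes $\vol(\gamma_\tau)$, $0<\tau\le6/5$, are continuous on this open set. This contradicts Lemma \ref{jump}, as torsion points are dense.

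We may assume $\varepsilon(t)\ge t^{-1/2}$. We have just shown that the closed sets
$$\{F:\ E(\chi_t)-E(\chi_{t'})\le k\,\varepsilon(t)\text{ for all }t'\ge t\ge k\},\qquad k=1,2,\dots,$$
have empty interior. By Baire's theorem some $F$ lies in none of them. For this $F$, $E(\chi_t)-\lim E$ is not $O(\varepsilon(t))$.

It remains to show that the length is infinite. We use the inequality $\dot\mu\ge-\mu/2t$, which holds along any $J$-flow \cite{Li}. Since $\int\mu\chi^3$ is constant and $\om\le C\chi$,
$$\|\dot f_t\|^2\le C\int d\mu\wedge d^c\mu\wedge\chi^2=-\frac C3\int\dot\mu\,\chi^3\le\frac{C'}t .$$
If the length were finite, (\ref{diss}) would give $E(\chi_t)-\lim E=O(t^{-1/2})$, a contradiction. \qed

\end{document}
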